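\documentclass[twocolumn,aps,nofootinbib,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Quarkonium in a heat bath with a heavy-quark potential:\\
a sharp bound for the Remler formalism and an exact rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically the long-time limit of the Remler formalism for a heavy quark and antiquark which attract each other and scatter in a thermal box. For every increasing potential that is concave in $r^2$, the equilibrium Wigner projection on the ground state exceeds the statistical model yield by at least the factor $[e^x/(1+x)]^3$, where $x=2K/3T$ and $K$ is the kinetic energy of the state. Equality holds only for the harmonic oscillator. We also show that no screened potential makes the spatial diffusion rate dispensable, which answers a question of Song, Aichelin and Bratkovskaya. Both defects are removed by a rate based on the energy shell of the bound state. It has no adjustable parameter, needs no diffusion term and has a bounded Monte Carlo variance. Its mean yield converges exponentially to exactly the statistical value, at any temperature and binding energy.
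\end{abstract}

\maketitle

\section{Introduction}

Bound states of a heavy quark and its antiquark have served as probes of the quark-gluon plasma ever since Matsui and Satz argued that color screening dissolves them~\cite{Matsui}. At high collision energy they are also formed anew in the medium, and their yields are well described by the statistical model~\cite{Andronic}. A dynamical description should therefore approach that model when the heavy quarks have time to equilibrate.

The Remler formalism~\cite{Remler,Gyulassy} obtains the yield of a bound state from the changes of its Wigner density along classical trajectories. It has been applied to charmonium and bottomonium in nuclear collisions~\cite{Villar,Bottom,SPS}. Song, Aichelin and Bratkovskaya~\cite{SAB} tested it in box simulations without a potential and with negligible binding energy. They found that a local rate and a spatial diffusion rate must be added to the collision rate. The yield then approaches the statistical one up to a finite-size factor, which is $0.77$ in their nonrelativistic estimate. They asked whether the diffusion rate is still needed when a potential acts between the quarks, as it does in Ref.~\cite{Villar}.

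The closest later work is that of Song and Zhao~\cite{SZ}, who included the potential in the equilibrium distribution. With the Coulomb core cut out, they found numerically that the Wigner projection exceeds the statistical model at $T_c$ by a factor $1.5$ for $J/\psi$ and $3.0$ for $\Upsilon(1S)$. They illustrated the excess with the oscillator and the screened Coulomb potential, and restored approximate agreement by flattening the potential below a tuned distance, $1.1$ times the thermal wavelength. Semiclassical and Lindblad evolutions have been compared numerically in one dimension~\cite{Daddi}. Classical Langevin models instead count all pairs of negative energy, which does not resolve individual states~\cite{Young,Oei}.

Here we prove three results, none of which assumes weak binding. First, the excess of the Wigner projection occurs at every temperature for a wide class of potentials, and it obeys a sharp lower bound. Second, the question of Ref.~\cite{SAB} has a definite answer: the diffusion rate is still needed. Third, a modified rate reaches the statistical model exactly, without tuning and without a diffusion term.

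Section~\ref{remler} defines the model. The bound on the equilibrium yield is derived in Sec.~\ref{thermal}, and relaxation to equilibrium in Sec.~\ref{relax}. Section~\ref{diffusion} treats the diffusion term, Sec.~\ref{shell} introduces the new rate, and Sec.~\ref{summary} contains a summary.

\section{Remler formalism with a potential}\label{remler}

We consider a nonrelativistic pair with quark mass $m$, reduced mass $\mu=m/2$, and relative variables $\bm r=\bm r_1-\bm r_2$ and $\bm p=(\bm p_1-\bm p_2)/2$. We set $\hbar=1$ and $\beta=1/T$, and write
\begin{equation}
H=\frac{p^2}{2\mu}+V(r),\qquad d\Pi=\frac{d^3r\,d^3p}{(2\pi)^3}.
\end{equation}
A normalized bound state $\psi$ of energy $E$ has the Wigner density
\begin{equation}
W(\bm r,\bm p)=\int d^3y\,e^{-i\bm p\cdot\bm y}\,
\psi\Big(\bm r+\frac{\bm y}{2}\Big)\psi^*\Big(\bm r-\frac{\bm y}{2}\Big),
\label{wigner}
\end{equation}
which satisfies
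\begin{equation}
\int d\Pi\,W=1,\qquad \int d\Pi\,WH=E.
\label{moments}
\end{equation}
As in Ref.~\cite{SZ}, the heavy quarks are taken to be dilute, so that it suffices to follow one pair. We omit the number of pairs and the spin-color factor, which are common to all yields. As in Ref.~\cite{Villar}, color transitions are not followed.

\subsection{Dynamics in the box}

For the dynamical statements in Secs.~\ref{relax}--\ref{shell} the potential is \emph{screened}. By this we mean that it is central and smooth, and that it decays exponentially together with its first two derivatives. A Coulomb core must thus be regularized, as is necessary for a classical equilibrium to exist. The box is periodic with side $L$, and in it $V$ and $W$ are summed over periodic images.

The state $z=(\bm r,\bm p_1,\bm p_2)$ follows Hamilton's equations between collisions. As in Ref.~\cite{SAB}, each quark scatters at a fixed rate $\nu$. A collision changes its momentum from $\bm q$ to $\bm q'$ with a normalized probability density $k(\bm q,\bm q')$. With $M$ the Maxwell distribution, we assume:
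\begin{enumerate}
\item[(K1)] $M(\bm q)k(\bm q,\bm q')=M(\bm q')k(\bm q',\bm q)$.
\item[(K2)] $\int d^3q'\,k(\bm q,\bm q')\,q'^2\le a q^2+a'$ with $a<1$.
\item[(K3)] $k$ has a positive lower bound on each bounded set, and $k\le C_k/|\bm q-\bm q'|$.
\end{enumerate}

These conditions hold for isotropic elastic scattering on nonrelativistic thermal partons of mass $m_g$. To see this, let $\epsilon=m_g/(m+m_g)$, let $\bm v$ and $\bm u$ be the quark and parton velocities, and put $\bm g=\bm v-\bm u$. The quark velocity changes by $\bm d=\epsilon(|\bm g|\bm n-\bm g)$, where $\bm n$ is a random unit vector. Microreversibility gives (K1). Averaging the square of $\bm v+\bm d$ gives (K2) with $a=(1-\epsilon)^2+\epsilon^2$. The density of $\bm d$ is
\begin{equation}
\frac{1}{4\pi\epsilon^2|\bm d|}
\int_{2\epsilon\bm g\cdot\bm d=-|\bm d|^2}\!d^2g\;
\frac{M_g(\bm v-\bm g)}{|\bm g|},
\end{equation}
where $M_g$ is the parton velocity distribution. The integral over the plane is uniformly bounded, because $1/|\bm g|$ is locally integrable in two dimensions. It is bounded away from zero when $\bm v$ and $\bm d$ are bounded. This gives (K3).

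\subsection{Rates and statistical yield}

Let $t_n$ be the collision times. The collision rate and the spatial diffusion rate are
\begin{align}
\Gamma_{\rm coll}&=\sum_n\delta(t-t_n)\,[W(z_{t_n^+})-W(z_{t_n^-})],\\
\Gamma_{\rm diff}&=D(z_t),\quad
D=\frac{\bm p}{\mu}\cdot\nabla_rW-\nabla V\cdot\nabla_pW.
\label{D}
\end{align}
For $V=0$, Eq.~(\ref{D}) is the diffusion rate of Ref.~\cite{SAB}. The local rate vanishes once $W$ no longer depends on time. Along every trajectory
\begin{equation}
W(z_0)+\int_0^t ds\,(\Gamma_{\rm coll}+\Gamma_{\rm diff})=W(z_t).
\label{path}
\end{equation}

The yield per pair in the statistical model is
\begin{equation}
P_{\rm stat}=\frac{e^{-\beta E}}{Z},\qquad
Z=\int_{\rm box}d\Pi\,e^{-\beta H}.
\label{stat}
\end{equation}
Since $Z=L^3(\mu T/2\pi)^{3/2}[1+O(L^{-3})]$, this is the usual mass-action law, with the fugacity fixed by the number of heavy quarks.

\section{Quarkonium in a thermal box}\label{thermal}

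Let $\langle\cdot\rangle_{\rm eq}$ denote the classical Gibbs average. As $L\to\infty$, dominated convergence shows that $\langle W\rangle_{\rm eq}/P_{\rm stat}$ tends to
\begin{equation}
R=e^{\beta E}\int d\Pi\,W\,e^{-\beta H},
\label{R}
\end{equation}
the ratio studied in Ref.~\cite{SZ}. Equation~(\ref{R}), with the momentum integral done first, also makes sense for confining and singular potentials. In this section we assume only that $V$ is continuously differentiable for $r>0$, that $rV$ is bounded near the origin, and that
\begin{equation}
V'(r)/r\ \text{ is nonnegative and nonincreasing.}
\label{class}
\end{equation}
Thus $V$ is nondecreasing and concave in $r^2$. This class contains the Cornell, screened Cornell, Yukawa and harmonic potentials. It is preserved by the regularization $r\to(r^2+r_0^2)^{1/2}$.

\begin{theorem}\label{bound}
Let $V$ be as above and have a ground state $\psi$ with energy $E<V(\infty)$ and kinetic energy $K=\langle p^2\rangle/2\mu$. Then for every $T>0$
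\begin{equation}
R\ \ge\ \left(\frac{e^{x}}{1+x}\right)^{3}>1,\qquad x=\frac{2K}{3T}.
\label{main}
\end{equation}
The first inequality is an equality if and only if $V$ is harmonic.
\end{theorem}

If $W$ were nonnegative, $R\ge1$ would follow from Eq.~(\ref{moments}) and Jensen's inequality. However, the Wigner density of a non-Gaussian pure state takes negative values~\cite{Hudson}. We therefore work in coordinate space, where $\psi$ is positive and radial. Under our assumptions $\psi$ and $\psi'$ are bounded and decay exponentially. We define
\begin{equation}
S=-\ln\psi,\qquad w(r)=S'(r)/r,
\end{equation}
and write $\langle\cdot\rangle$ for averages in the state $\psi$. From $\nabla\psi=-\bm r\,w\psi$ and an integration by parts,
\begin{equation}
\langle r^2w^2\rangle=2\mu K,\qquad \langle r^2w\rangle=\tfrac32 .
\label{two}
\end{equation}

\subsection{Shape of the ground state}

The first lemma is of the type used in the theory of level ordering~\cite{BGM}. We include its short proof.

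\begin{lemma}\label{shape}
The function $w$ is positive and nonincreasing, and $\langle rV'\rangle=2K$.
\end{lemma}

\begin{proof}
The right side of $(r^2\psi')'=2\mu r^2(V-E)\psi$ changes sign once, from negative to positive. Since $r^2\psi'$ vanishes at $0$ and at $\infty$, we have $\psi'<0$, and so $w>0$.

In terms of $w$ the Schr\"odinger equation reads
\begin{equation}
rw'+3w-r^2w^2=2\mu(E-V).
\label{ricc}
\end{equation}
It shows that
\begin{equation}
F\equiv r^4\psi^2w'=2\mu(E-V)r^3\psi^2+3r^2\psi\psi'+r^3\psi'^2
\end{equation}
vanishes at $0$ and at $\infty$. Differentiating Eq.~(\ref{ricc}) gives
\begin{equation}
F'=2r^4\psi^2\,(w^2-\mu V'/r).
\label{Fprime}
\end{equation}
Suppose that $F>0$ on a maximal interval, so that $F$ tends to zero at both of its ends. On this interval $w$ increases, and by Eq.~(\ref{class}) so does the bracket in Eq.~(\ref{Fprime}). Hence $F'$ can change sign only from negative to positive, which forces $F\le0$. This contradiction proves $w'\le0$. Integrating Eq.~(\ref{Fprime}) and using Eq.~(\ref{two}) gives the virial relation.
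\end{proof}

In particular $w\le C(1+1/r)$, so $S$ grows at most quadratically and the averages below exist.

\subsection{An inequality for Gaussian smearing}

Let $\bm X$ be a random vector with density $\psi^2$, and let $\bm\xi$ be an independent standard normal vector. We write $\Ex$ for expectation values of random variables. The next lemma is the central step.

\begin{lemma}\label{smear}
Put $J=8\mu K/3$. For $0<\lambda\le1$,
\begin{equation}
\Ex\,S\Big(\lambda\bm X+\sqrt{(1-\lambda^2)/J}\;\bm\xi\Big)\le\Ex\,S(\bm X).
\end{equation}
\end{lemma}

\begin{proof}
Set $\lambda=e^{-s}$ and
\begin{equation}
S_s(\bm r)=\Ex\,S\Big(\lambda\bm r+\sqrt{(1-\lambda^2)/J}\;\bm\xi\Big).
\label{OU}
\end{equation}
This function obeys the Ornstein-Uhlenbeck equation $\partial_sS_s=J^{-1}\nabla^2S_s-\bm r\cdot\nabla S_s$. We have to show that $\langle S_s\rangle$ does not increase with $s$.

For a radial function $g$ one has $\nabla^2(\bm r g)=\bm r\,(g''+4g'/r)$, and the bracket is the radial Laplacian in five dimensions. Gaussian smearing of $\bm r g$ in three dimensions is therefore $\bm r$ times the Gaussian smearing of $g$ in five. Applied to $\nabla S=\bm r w$, this gives
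\begin{equation}
\nabla S_s=e^{-2s}\,\bm r\,g_s(r),
\end{equation}
where $g_s$ is obtained from $w$ by the average (\ref{OU}) taken in five dimensions. Consequently $g_0=w$ and
\begin{equation}
\partial_sg_s=\frac{(r^4g_s')'}{Jr^4}-rg_s'.
\label{five}
\end{equation}
For $s>0$, $g_s$ is smooth with bounded derivatives. The convolution of two radially nonincreasing functions is radially nonincreasing, so Lemma~\ref{shape} implies $g_s'\le0$.

Define $\eta=2w/J-1$, so that $\eta'\le0$. An integration by parts gives
\begin{equation}
\frac{d}{ds}\langle S_s\rangle=\langle\eta\,\bm r\cdot\nabla S_s\rangle
=e^{-2s}A(s),
\end{equation}
where
\begin{equation}
A(s)=4\pi\int_0^\infty dr\,r^4\psi^2\eta\,g_s .
\end{equation}
By Eq.~(\ref{two}), $A(0)=4\mu K/J-3/2=0$. Moreover, $A$ is continuous at $s=0$ by dominated convergence, because $1/r$ is superharmonic in five dimensions and hence $g_s\le C(1+e^s/r)$.

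For $s>0$ we insert Eq.~(\ref{five}) and integrate by parts again, using $(\psi^2)'=-2rw\psi^2$:
\begin{align}
A'(s)&=4\pi\int_0^\infty\! dr\,r^4\psi^2g_s'
\Big[\frac{2rw\eta-\eta'}{J}-r\eta\Big]\nonumber\\
&=4\pi\int_0^\infty\! dr\,r^4\psi^2g_s'
\Big[r\eta^2-\frac{\eta'}{J}\Big]\le0 .
\end{align}
Thus $A(s)\le0$ for all $s$, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{bound}}

Let $\gamma_b$ be the normalized Gaussian with variance $b$ per component, and take $b=\beta/\mu$. The momentum integral in Eq.~(\ref{R}) gives
\begin{equation}
R=\int\! d^3r\,d^3y\;\gamma_b(\bm y)\,
e^{-S(\bm r+\frac{\bm y}{2})-S(\bm r-\frac{\bm y}{2})-\beta[V(r)-E]}.
\end{equation}
The integrand $I$ is positive. For a trial probability density $Q(\bm r,\bm y)$, Jensen's inequality gives $\ln R\ge\int Q\ln(I/Q)$. We choose the distribution of $\bm r=\lambda\bm X$ and $\bm y=\lambda\sqrt b\,\bm\xi$, that is,
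\begin{equation}
Q=\lambda^{-3}\psi^2(\bm r/\lambda)\,\gamma_{\lambda^2b}(\bm y),\qquad
\lambda^2=\frac1{1+x}.
\end{equation}
The result is
\begin{align}
\ln R\ge{}&6\ln\lambda+\tfrac32(1-\lambda^2)-\beta\,[\Ex\,V(\lambda\bm X)-E]
\nonumber\\
&+2\,\Ex\,S(\bm X)-2\,\Ex\,S\big(\lambda\bm X+\tfrac12\lambda\sqrt b\,\bm\xi\big).
\label{jensen}
\end{align}
Since $bJ/4=x$, we have $\lambda^2b/4=(1-\lambda^2)/J$. The second line is therefore nonnegative by Lemma~\ref{smear}.

Concavity in $r^2$ gives
\begin{equation}
V(\lambda r)\le V(r)-\tfrac12(1-\lambda^2)\,rV'(r).
\label{tangent}
\end{equation}
With $\langle V\rangle=E-K$ and $\langle rV'\rangle=2K$, it follows that $\Ex\,V(\lambda\bm X)-E\le-(2-\lambda^2)K$. Using $\beta K=3x/2$ and $\lambda^2(1+x)=1$, we obtain
\begin{align}
\ln R&\ge-3\ln(1+x)+\tfrac32(1-\lambda^2)+\tfrac32x(2-\lambda^2)\nonumber\\
&=3x-3\ln(1+x),
\end{align}
which is Eq.~(\ref{main}).

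Equality requires equality in Eq.~(\ref{tangent}) for all $r$. Then $V$ is linear in $r^2$ on every interval $[\lambda r,r]$, and hence harmonic. Conversely, for $V=\mu\omega^2r^2/2$ one has $W=8e^{-2H/\omega}$, $E=3\omega/2$ and $x=\beta\omega/2$, and the Gaussian integral in Eq.~(\ref{R}) equals $(1+x)^{-3}$. \qed

\subsection{Size of the excess}

The uncertainty relation gives $x\ge3/(2mT\langle r^2\rangle)$, so the size of the state alone bounds the excess from below. Take $m=1.5$~GeV and $T=200$~MeV. An rms separation of $1$~fm, which corresponds to the radius used in Ref.~\cite{SAB}, gives $R>1.05$. A separation of $0.5$~fm gives $R>1.8$. For a fixed potential the bound grows exponentially in $1/T$.

For a Coulomb core $R$ is infinite, and in Ref.~\cite{SZ} the classical weight contains a modified potential $U$, while $\psi$ and $E$ belong to $V$. This changes only the potential term of Eq.~(\ref{jensen}), so that
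\begin{equation}
\ln R\ge3[x-\ln(1+x)]-\beta\,\Ex\,(U-V)(\lambda\bm X).
\end{equation}
To obtain $R=1$, the potential must be raised by at least $3T[x-\ln(1+x)]$ in this average. Such a modification is needed even when $V$ has no singularity.

Simulations often use the Gaussian $W=8e^{-r^2/\sigma^2-\sigma^2p^2}$. Suppose that $\sigma$ minimizes the variational energy $E_\sigma$. Then $w$ is constant and the virial relation holds. The same proof gives $R\ge e^{-\beta(E_\sigma-E)}[e^x/(1+x)]^3$ with $x=1/(mT\sigma^2)$.

\section{Thermalizing box}\label{relax}

We now turn to the dynamics in a finite box with a screened potential. Let $\mathcal T_t\varphi(z)$ be the mean of $\varphi(z_t)$ for a pair that starts at $z$, and define
\begin{equation}
\mathcal H=1+\beta\Big[\frac{p_1^2+p_2^2}{2m}+V-\min V\Big].
\end{equation}

\begin{lemma}\label{mix}
There are $C,c>0$, depending on the box, the bath and the potential, such that for all bounded $\varphi$
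\begin{equation}
|\mathcal T_t\varphi(z)-\langle\varphi\rangle_{\rm eq}|\le Ce^{-ct}\,\mathcal H(z)\sup|\varphi|.
\label{harris}
\end{equation}
\end{lemma}

\begin{proof}
We follow the method used for one-particle kinetic equations in Ref.~\cite{Canizo}. The Gibbs distribution is invariant under the Hamiltonian flow and, by (K1), under collisions. Harris' theorem~\cite{HM} gives Eq.~(\ref{harris}) if, for some $\tau>0$, two conditions hold:
\begin{enumerate}
\item[(i)] $\mathcal T_\tau\mathcal H\le\theta\mathcal H+{\rm const}$ with $\theta<1$.
\item[(ii)] For every $B$, the distributions of $z_\tau$ for all starting points with $\mathcal H\le B$ are bounded below by a common nonzero measure.
\end{enumerate}

The flow conserves $\mathcal H$, and $V$ is bounded. Hence (K2) gives $\partial_t\mathcal T_t\mathcal H\le-\nu(1-a)\mathcal T_t\mathcal H+{\rm const}$, which implies (i) for every $\tau$.

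For (ii), consider histories with exactly three collisions. The quark scatters once in $[0,\delta]$ and once in $[\tau-2\delta,\tau-\delta]$, and the antiquark once in $[\tau-\delta,\tau]$. These histories have a fixed positive probability. For given collision times, map the three outgoing momenta to $z_\tau$, without reducing $\bm r$ modulo $L$.

At $\delta=0$ the Jacobian matrix of this map is block diagonal, with blocks $(\tau/m)[\bm 1+O(\tau^2)]$, $\bm 1$ and $\bm 1$. For $\delta>0$ it changes by $O(\delta)$. Both estimates are uniform, because the second derivatives of $V$ are bounded. Choose first $\tau$ and then $\delta$ small. The map is then a small Lipschitz perturbation of a fixed invertible linear map, and so it is a diffeomorphism of $\mathbb R^9$ with uniformly Lipschitz inverse.

For $\mathcal H(z_0)\le B$, the outgoing momenta that lead to the set $\{\bm r\in{\rm box},\ |\bm p_1|,|\bm p_2|\le\sqrt{mT}\}$ are therefore uniformly bounded. So are the incoming momenta, since the force is bounded. By (K3), the distribution of $z_\tau$ is bounded below on this set by a positive constant density. This proves (ii).
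\end{proof}

By Eq.~(\ref{path}) and Lemma~\ref{mix}, the Remler yield with both rates converges to $\langle W\rangle_{\rm eq}$ for every initial distribution of finite mean energy. This includes hot and spatially concentrated initial states like those of Ref.~\cite{SAB}. Theorem~\ref{bound} thus describes the actual long-time limit of the formalism in a large box.

\section{Spatial diffusion term}\label{diffusion}

In quantum mechanics the projector on a bound state commutes with the pair Hamiltonian. This suggests that $\Gamma_{\rm diff}$ could be dropped once the potential acts on the trajectories, leaving
\begin{equation}
P_{\rm coll}(t)=\Ex\Big[W(z_0)+\int_0^tds\,\Gamma_{\rm coll}\Big].
\end{equation}
It is known, however, that the Wigner density of an eigenstate need not be a function of the classical constants of motion~\cite{Dahl}. We show that for a screened potential it is never conserved, and that the bath does not erase the resulting error.

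In this section $W$ may belong to any normalized wave function that decays exponentially together with its first two derivatives. This covers exact bound states and their Gaussian approximations, and the wave function need not belong to the potential that drives the trajectories. By Eq.~(\ref{wigner}) and an integration by parts in $\bm y$, both $W$ and $D$ are continuous and decay exponentially in $r$, uniformly in $\bm p$.

\begin{theorem}\label{memory}
For every screened potential and every initial distribution of finite mean energy,
\begin{equation}
\lim_{t\to\infty}P_{\rm coll}(t)=\langle W\rangle_{\rm eq}-\Ex\,h(z_0),
\label{offset}
\end{equation}
where $h=\int_0^\infty dt\,\mathcal T_tD$. There is a constant $c_0>0$ such that $\sup|h|\ge c_0$ for all sufficiently large $L$.
\end{theorem}

\begin{proof}
The Hamiltonian flow preserves the Gibbs distribution, so $\langle D\rangle_{\rm eq}=0$. By Lemma~\ref{mix} the integral defining $h$ converges, and Eq.~(\ref{offset}) follows from Eq.~(\ref{path}).

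Next we show that $D$ does not vanish identically in infinite space. Suppose it does, so that $W$ is constant along all orbits. Fix $\bm r\ne0$ and take a momentum whose radial component satisfies
\begin{equation}
p_r>\sqrt{2\mu(\sup V-\inf V)} .
\end{equation}
The centrifugal energy decreases during outward motion, so $p_r$ stays bounded away from zero and the orbit escapes. Since $W\to0$ at large distance, $W(\bm r,\cdot)$ vanishes on an open set of momenta. But it is the Fourier transform of an exponentially decaying function, and hence real analytic. Thus $W\equiv0$, which contradicts its normalization.

Choose a point $z$ at which the infinite-space value of $D$ is $D_0\neq0$. As $L\to\infty$, the periodic versions of $D$ and of the force are uniformly bounded and converge locally uniformly. The probability of a collision before time $t$ is at most $2\nu t$. There is therefore a $\tau>0$, independent of $L$, such that $|\mathcal T_tD(z)-D_0|\le|D_0|/2$ for $t\le\tau$ and all large $L$. The identity
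\begin{equation}
h(z)-\mathcal T_\tau h(z)=\int_0^\tau dt\,\mathcal T_tD(z)
\end{equation}
now gives $\sup|h|\ge\tau|D_0|/4$.
\end{proof}

Without the diffusion rate, the final yield thus depends on the initial state. It equals $\langle W\rangle_{\rm eq}$ only if the initial distribution satisfies the nontrivial linear constraint $\Ex\,h(z_0)=0$, which an arbitrarily small admixture can violate. The equilibrium yield is of order $L^{-3}$, whereas $c_0$ is independent of $L$. The worst-case relative error therefore grows at least in proportion to the volume.

\section{Energy-shell rate}\label{shell}

Theorems~\ref{bound} and \ref{memory} call for a weight that is conserved by the classical motion and has the correct thermal average. Let $\widetilde W$ be a nonnegative weight, possibly singular, with the two properties (\ref{moments}). Jensen's inequality gives
\begin{equation}
\int d\Pi\,\widetilde We^{-\beta H}\ge e^{-\beta E},
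\end{equation}
with equality only if $\widetilde W$ is concentrated on $H=E$. Agreement with the statistical model at a single temperature thus forces such a weight onto the energy shell. The only choice that depends on $H$ alone is
\begin{equation}
W_E=\frac{\delta(H-E)}{\Omega(E)},\qquad
\Omega(E)=\frac{\mu}{2\pi^2}\int_{\rm box} d^3r\;p_E(\bm r).
\label{WE}
\end{equation}
Here $p_E=\sqrt{2\mu(E-V)}$ where $V<E$, and $p_E=0$ elsewhere. The energy $E>\min V$ is that of the quantum state, which may be any ground or excited level. A degenerate level is multiplied by its degeneracy.

The microcanonical representation of a bound state is familiar from atomic collisions~\cite{Abrines}, and the role of energy conservation for the equilibrium limit of coalescence was stressed in Ref.~\cite{Ravagli}. The weight (\ref{WE}) cannot be inserted directly into $\Gamma_{\rm coll}$, because a sampled trajectory almost never lies on the shell. We therefore average over the outcome of each collision before scoring it, as is done with expected-value estimators in neutron transport~\cite{Spanier}.

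If the quark scatters from $\bm p_1$ to $\bm q'$, the new relative momentum is $(\bm q'-\bm p_2)/2$. The average of $W_E$ over $\bm q'$ is
\begin{equation}
G_1(z)=\frac{8\mu\,p_E}{\Omega(E)}\oint d\bm n\;k(\bm p_1,\,\bm p_2+2p_E\bm n),
\label{gain}
\end{equation}
where the integral runs over the unit sphere. For the antiquark, $G_2$ follows by exchanging $\bm p_1$ and $\bm p_2$. For every vector $\bm c$ one has $\oint d\bm n/|\bm c+2p_E\bm n|\le2\pi/p_E$. Hence (K3) gives
\begin{equation}
0\le G_i\le G_{\max}=16\pi\mu C_k/\Omega(E).
\end{equation}

Let $i_n$ label the particle that scatters at $t_n$. We define the yield $N(t)$ through the rate
\begin{equation}
\frac{dN}{dt}=\Gamma_{\rm shell}=\sum_n\delta(t-t_n)\,G_{i_n}(z_{t_n^-})-2\nu N,
\label{rate}
\end{equation}
with a given number $N(0)\ge0$. The trajectories are generated exactly as before.

\begin{theorem}\label{exact}
Let the potential be screened, let $T>0$ and $E>\min V$, and let the initial distribution have finite mean energy.
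\begin{enumerate}
\item[(a)] If $H(z_0)$ has a probability density $\rho_0$ and $N(0)=\rho_0(E)/\Omega(E)$, then $\Omega(E)\,\Ex N(t)$, as a function of $E$, is the density of $H(z_t)$. Thus $\Ex N(t)$ is the projection on $W_E$ at all times.
\item[(b)] For every $N(0)$ there are $C',c'>0$ such that
\begin{equation}
|\Ex N(t)-P_{\rm stat}|\le C'e^{-c't}.
\end{equation}
\item[(c)] At all times $N(t)\ge0$ and
\begin{equation}
{\rm Var}\,N(t)\le2G_{\max}\,\Ex N(t).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
The solution of Eq.~(\ref{rate}) is
\begin{equation}
N(t)=e^{-2\nu t}N(0)+\sum_{t_n\le t}\alpha_n,
\end{equation}
with $\alpha_n=e_nG_{i_n}(z_{t_n^-})$ and $e_n=e^{-2\nu(t-t_n)}$. Each particle scatters at the rate $\nu$, whatever the state, so
\begin{align}
\Ex N(t)={}&e^{-2\nu t}N(0)\nonumber\\
&+\nu\int_0^tds\,e^{-2\nu(t-s)}\,\Ex\,(G_1+G_2)(z_s).
\label{mean}
\end{align}

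(a) The value of $H$ changes only in collisions. With probability $e^{-2\nu t}$ none has occurred. Otherwise the last one took place at some time $s$ and was followed by none, which gives the factor $e^{-2\nu(t-s)}$. By construction, $\Omega G_i$ is the density of $H$ after a collision of particle $i$. The resulting expression for the density of $H(z_t)$ is $\Omega$ times Eq.~(\ref{mean}).

(b) Condition (K1) gives $\int d^3q\,M(\bm q)k(\bm q,\bm q')=M(\bm q')$. Inserting this into the Gibbs average of Eq.~(\ref{gain}), we find
\begin{equation}
\langle G_i\rangle_{\rm eq}=\frac1Z\int_{\rm box} d\Pi\,e^{-\beta H}\,\frac{\delta(H-E)}{\Omega(E)}=P_{\rm stat}.
\end{equation}
The $G_i$ are bounded, so Lemma~\ref{mix} gives $\Ex\,G_i(z_s)=P_{\rm stat}+O(e^{-cs})$. Equation~(\ref{mean}) then proves the claim for any $c'<\min(c,2\nu)$.

(c) All $\alpha_n$ are nonnegative, and
\begin{equation}
\Big(\sum_n\alpha_n\Big)^2=\sum_n\alpha_n\Big(\alpha_n+2\sum_{l>n}\alpha_l\Big).
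\end{equation}
We have $\alpha_n\le G_{\max}e_n$. Given the history up to $t_n$, the mean of $\sum_{l>n}\alpha_l$ is at most $G_{\max}(1-e_n)$. The conditional mean of the last bracket is therefore at most $2G_{\max}$. Hence ${\rm Var}\,N\le\Ex(\sum_n\alpha_n)^2\le2G_{\max}\Ex N$.
\end{proof}

Part (b) allows $N(0)$ to be the usual Wigner projection of the initially produced pairs. It also covers a bath that cools, with a potential that changes accordingly, during a finite time. One applies the theorem from the moment at which $T$ and $V$ have settled. The limit does not depend on the earlier history, so no local rate is needed to obtain it.

\section{Summary}\label{summary}

We have analyzed the Remler formalism for a heavy quark pair with a potential in a heat bath. With the diffusion rate, the yield converges to the thermal Wigner projection. For the ground state of any increasing potential that is concave in $r^2$, this limit lies above the statistical model by at least the factor in Eq.~(\ref{main}), and the harmonic oscillator is the unique extremal case. Without the diffusion rate, the yield keeps a permanent memory of the initial state, for every screened potential.

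The rate (\ref{rate}) has neither defect. It replaces the approximate agreement found for weak binding~\cite{SAB}, and with a tuned cutoff for strong binding~\cite{SZ}, by exact convergence to the statistical yield of each state.

These results concern dilute, nonrelativistic pairs in a fixed color channel, and the dynamical ones assume a constant collision rate. The energy-shell weight is a classical representation of the state. How closely its transient follows a quantum master equation is a separate question, which we have not addressed.

\begin{thebibliography}{99}
\bibitem{Matsui} T.~Matsui and H.~Satz, Phys. Lett. B \textbf{178}, 416 (1986).
\bibitem{Andronic} A.~Andronic, P.~Braun-Munzinger, K.~Redlich and J.~Stachel, Nucl. Phys. A \textbf{789}, 334 (2007); arXiv:2604.07564.
\bibitem{Remler} E.~A.~Remler, Ann. Phys. (N.Y.) \textbf{136}, 293 (1981).
\bibitem{Gyulassy} M.~Gyulassy, K.~Frankel and E.~A.~Remler, Nucl. Phys. A \textbf{402}, 596 (1983).
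\bibitem{Villar} D.~Y.~Arrebato Villar, J.~Zhao, J.~Aichelin and P.~B.~Gossiaux, arXiv:2206.01308.
\bibitem{Bottom} T.~Song, J.~Aichelin, J.~Zhao, P.~B.~Gossiaux and E.~Bratkovskaya, arXiv:2305.10750.
\bibitem{SPS} T.~Song, J.~Zhao, J.~Aichelin and E.~Bratkovskaya, arXiv:2605.29479.
\bibitem{SAB} T.~Song, J.~Aichelin and E.~Bratkovskaya, \emph{Charmonium production in a thermalizing heat bath}, arXiv:2302.14001.
\bibitem{SZ} T.~Song and J.~Zhao, \emph{The influence of heavy quark potential on quarkonium production in quark-gluon plasma}, arXiv:2512.06339.
\bibitem{Daddi} A.~Daddi Hammou, S.~Delorme, J.-P.~Blaizot, P.~B.~Gossiaux and T.~Gousset, arXiv:2506.19194.
\bibitem{Young} C.~Young and E.~Shuryak, Phys. Rev. C \textbf{79}, 034907 (2009).
\bibitem{Oei} N.~Oei, N.~Krenz, H.~van Hees, C.~Greiner and J.~Torres-Rincon, arXiv:2410.19619.
\bibitem{Hudson} R.~L.~Hudson, Rep. Math. Phys. \textbf{6}, 249 (1974); F.~Soto and P.~Claverie, J. Math. Phys. \textbf{24}, 97 (1983).
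\bibitem{BGM} B.~Baumgartner, H.~Grosse and A.~Martin, Nucl. Phys. B \textbf{254}, 528 (1985); H.~Grosse and A.~Martin, \emph{Particle Physics and the Schr\"odinger Equation} (Cambridge University Press, 1997).
\bibitem{Canizo} J.~A.~Ca\~nizo, C.~Cao, J.~Evans and H.~Yolda\c{s}, arXiv:1902.10588.
\bibitem{HM} M.~Hairer and J.~C.~Mattingly, \emph{Yet another look at Harris' ergodic theorem for Markov chains}, Progr. Probab. \textbf{63}, 109 (2011).
\bibitem{Dahl} J.~P.~Dahl and W.~P.~Schleich, Phys. Rev. A \textbf{79}, 024101 (2009).
\bibitem{Abrines} R.~Abrines and I.~C.~Percival, Proc. Phys. Soc. \textbf{88}, 861 (1966).
\bibitem{Ravagli} L.~Ravagli and R.~Rapp, Phys. Lett. B \textbf{655}, 126 (2007).
\bibitem{Spanier} J.~Spanier and E.~M.~Gelbard, \emph{Monte Carlo Principles and Neutron Transport Problems} (Addison-Wesley, 1969).
\end{thebibliography}

\end{document}
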